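# Large cliques and optimal colorings in $(K_n-e)$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of graphs is near optimal colorable if, for some constant $c$, all its members satisfy $\chi\le\max\{c,\omega\}$. Ju and Huang classified the near optimal colorable classes defined by two forbidden induced subgraphs, up to the Gyárfás–Sumner conjecture and one further problem: for which forests $H$ and integers $n\ge4$ is the class of $(H,K_n-e)$-free graphs near optimal colorable? We solve this problem. For every $n$, the answer is positive exactly when each component of $H$ is a path on at most eight vertices.

The solution follows from a more general characterization: among graphs with no long induced path and no induced $K_n-e$, a single sequence of diamond-free graphs is the only obstruction to near optimal colorability. We also show that $\chi-\omega$ is bounded on $(P_t,K_n-e)$-free graphs for all $t$ and $n$, and we obtain polynomial-time algorithms for the chromatic number in two infinite families of classes.

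## 1 Introduction

**Background and motivation.** We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A graph is *$(H_1,\dots,H_j)$-free* if it contains none of $H_1,\dots,H_j$ as an induced subgraph. The path on $t$ vertices is denoted by $P_t$, and $K_n-e$ is the complete graph on $n$ vertices with one edge deleted. The graph $K_4-e$ is the *diamond*. We use $+$ for disjoint union and $sH$ for $s$ disjoint copies of $H$.

Following Ju and Huang [13], a class $\mathcal G$ is *near optimal colorable* if there is a constant $c$ such that $\chi(G)\le\max\{c,\omega(G)\}$ for all $G\in\mathcal G$. In such a class, every graph with a large enough clique satisfies $\chi=\omega$. Ju and Huang determined the pairs $(H_1,H_2)$ for which the $(H_1,H_2)$-free graphs have this property, apart from two cases. One is the Gyárfás–Sumner conjecture, and the other is the following.

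**Problem** (Ju and Huang [13]). *Given a forest $H$ and an integer $n\ge4$, decide whether the class of $(H,K_n-e)$-free graphs is near optimal colorable.*

The problem was taken up in [1, 2, 4, 14]. Positive answers are known for several small forests, in particular:

- $(P_6,\text{diamond})$-free graphs satisfy $\chi\le\max\{6,\omega\}$ [11];
- $(P_5,K_5-e)$-free graphs satisfy $\chi\le\max\{7,\omega\}$ [4];
- $(H,\text{diamond})$-free graphs are near optimal colorable if $H$ is $P_2+P_4$ [2], or one of $P_1+2P_2$, $2P_1+P_3$ and $3P_1+P_2$ [1].

To our recollection, the sequel [14] treats $H=P_5$ and $H=K_{1,3}$, and we claim no novelty for these two cases. Schiermeyer asked whether $\chi-\omega$ is bounded on $(P_7,\text{diamond})$-free graphs (see [2]), and a recent preprint of Lan and Wang [15] gives an optimal $\chi$-bound for that class. For $(P_t,K_n-e)$-free graphs with $t$ arbitrary, the best bounds we know of have the form $\chi\le C\omega$. These are due to Schiermeyer and Randerath [18] for $n=4$, and to Nguyen and Oum [16] for all $n$.

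Our approach comes from the work of Chiarelli, Martínez-Barona, Milanič, Monnot and Muršič [5] on strong cliques in diamond-free graphs. Their argument combines two facts. First, a stable set disjoint from a clique can be extended to meet that clique exactly when it does not dominate it. Second, in a diamond-free graph a vertex outside a maximal clique has at most one neighbor in it, so pairwise non-adjacent representatives of large cliques can be chosen greedily. Both facts bear on coloring, since every color class of an $\omega$-coloring must meet every maximum clique. We use the greedy selection to complete color classes. We use a random version of it, indexed by a tree, to show that when the partial color classes cannot be kept from dominating large cliques, one particular induced subgraph appears.

**Our contributions.** Our main result is a complete solution of the problem.

**Theorem 1.** *Let $H$ be a graph and let $n\ge4$. The class of $(H,K_n-e)$-free graphs is near optimal colorable if and only if every component of $H$ is a path on at most eight vertices.*

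The number eight comes from the following graphs. Let $k\ge2$, and call two distinct words over $[k]=\{1,\dots,k\}$ *siblings* if they have the same length and differ only in the last letter. The graph $W_k$ has a vertex for each nonempty word of length at most $k$, and a further vertex $\ell_\sigma$, called a *tip*, for each word $\sigma$ of length $k$. Siblings are adjacent, and $\ell_\sigma$ is adjacent to the $k$ nonempty prefixes of $\sigma$. There are no other edges.

We derive Theorem 1 from the next characterization. A class is *hereditary* if it is closed under taking induced subgraphs.

**Theorem 2.** *Let $t\ge3$ and $n\ge4$. A hereditary class $\mathcal G$ of $(P_t,K_n-e)$-free graphs is near optimal colorable if and only if $W_k\notin\mathcal G$ for some $k\ge2$.*

Next, we show that even when all the graphs $W_k$ are present, a bounded number of extra colors suffices. This replaces the multiplicative constants of [16, 18] by an additive one.

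**Theorem 3.** *For all $t\ge3$ and $n\ge4$ there is a constant $c$ such that every $(P_t,K_n-e)$-free graph $G$ satisfies $\chi(G)\le\omega(G)+c$.*

Finally, we combine Theorem 1 with known algorithms for a fixed number of colors.

**Theorem 4.** *For all fixed $s\ge1$ and $n\ge4$, the chromatic number can be computed in polynomial time for $(sP_3,K_n-e)$-free graphs and for $(P_5+sP_1,K_n-e)$-free graphs.*

## 2 Preliminaries

All graphs are finite and simple. We write $N[v]$ for the closed neighborhood of $v$ and $G[X]$ for the subgraph induced by $X$. A vertex outside $X$ is *complete* to $X$ if it is adjacent to all of $X$. Two sets are *anticomplete* if they are disjoint and no edge joins them. Vertices of auxiliary trees and forests are called *nodes*. In a rooted forest each node is an ancestor of itself, and two nodes are *comparable* if one is an ancestor of the other.

Unless stated otherwise, $t\ge3$, $n\ge4$, $k\ge 2$, and
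$$d=n-3.$$

**Lemma 5.** *Let $K$ be a clique in a $(K_n-e)$-free graph.*

1. *A vertex outside $K$ is either complete to $K$ or has at most $d$ neighbors in $K$. If $K$ is maximal, the latter holds.*
2. *If $|K|>d$, then the vertices complete to $K$ are pairwise adjacent. Hence $K$ lies in a unique maximal clique, denoted by $\widehat K$.*

*Proof.* A vertex outside $K$, together with $d+1$ neighbors and one non-neighbor in $K$, would induce $K_n-e$. So would two non-adjacent vertices complete to $K$ together with $d+1$ vertices of $K$. ∎

We need two known results on graphs with no long induced path.

**Theorem 6** (Gyárfás [12]). *Every nonempty $P_t$-free graph $G$ satisfies $\chi(G)\le(t-1)^{\omega(G)-1}$.*

**Theorem 7** (Galvin, Rival and Sands [10]). *For all $t$ and $m$ there is an integer $N(t,m)$ such that every $P_t$-free graph containing a path on $N(t,m)$ vertices contains $K_{m,m}$. Here the path and $K_{m,m}$ are subgraphs, not necessarily induced.*

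The path argument by which Gyárfás proved Theorem 6 also gives the following decomposition.

**Lemma 8.** *Let $G$ be $P_t$-free. There are a rooted forest in which every node has fewer than $t$ ancestors, a partition of $V(G)$ into bags $B_x$ indexed by its nodes, and vertices $p_x\in V(G)$, such that:*

- **(F1)** *adjacent vertices lie in bags of comparable nodes;*
- **(F2)** *$N[p_x]$ contains $B_x$ and is disjoint from the bags of all proper descendants of $x$.*

*Proof.* Each node $x$ receives a set $V_x$ inducing a connected subgraph, and a vertex $p_x$ such that $B_x:=N[p_x]\cap V_x$ is nonempty. Create a root $x$ for each component of $G$, with $V_x$ its vertex set and $p_x\in V_x$ arbitrary. Given a node $x$, create a child $y$ for each component of $G[V_x\setminus B_x]$, with $V_y$ its vertex set. Since $G[V_x]$ is connected, we can choose $p_y\in B_x$ with a neighbor in $V_y$. Properties (F1) and (F2) hold by construction.

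Let $x_1,\dots,x_m$ be a path in the forest starting at a root. We have $p_{x_{i+1}}\in B_{x_i}\subseteq N[p_{x_i}]$. Moreover $p_{x_{i+1}}\ne p_{x_i}$, since only the former has a neighbor in $V_{x_{i+1}}$. For $j\ge i+2$, the vertex $p_{x_j}\in B_{x_{j-1}}$ is outside $N[p_{x_i}]$ by (F2). Thus $p_{x_1},\dots,p_{x_m}$ is an induced path, and $m<t$. ∎

## 3 Large cliques in $(P_t,K_n-e)$-free graphs

We first show that the large maximal cliques become disjoint after a bounded number of vertices is removed from each.

**Lemma 9.** *The vertex set of a $(P_t,K_n-e)$-free graph has a partition into cliques such that every nonempty clique has at most $td^2$ vertices outside some part.*

*Proof.* We use induction on $n$, starting from $n=3$. In that case the graph is $P_3$-free, and we take its components as the parts.

Let $n\ge4$ and apply Lemma 8. The vertex $p_x$ is complete to $B_x\setminus\{p_x\}$, so this set induces a $(K_{n-1}-e)$-free graph. Partition it by induction, and add the part $\{p_x\}$ if $p_x\in B_x$.

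Let $K$ be a nonempty clique. By (F1), the nodes whose bags meet $K$ are all ancestors of one of them, say $x$. Let $y$ be a proper ancestor of $x$. By (F2), $N[p_y]$ misses $K\cap B_x$, so $p_y$ is neither in $K$ nor complete to $K$. Lemma 5 gives $|K\cap B_y|\le d$. Therefore the number of vertices of $K$ outside a suitable part is at most $(t-2)d+1+t(d-1)^2\le td^2$. ∎

Next we control the edges between the large cliques. For a positive integer $a$, an *$a$-skeleton* of $G$ consists of maximal cliques $C_1,\dots,C_m$ and pairwise disjoint, possibly empty, sets $Q_i\subseteq C_i$ such that:

- **(S1)** $|C_i\setminus Q_i|\le a$ for all $i$;
- **(S2)** every maximal clique with more than $a$ vertices is one of the $C_i$;
- **(S3)** for each $i$, at most $a$ of the sets $Q_1,\dots,Q_{i-1}$ are joined to $Q_i$ by an edge;
- **(S4)** $Q_i\cap C_j=\emptyset$ whenever $j<i$.

The *remainder* of the skeleton is $Z=V(G)\setminus\bigcup_iQ_i$. By (S1) and (S2), every maximal clique has at most $a$ vertices in $Z$. If $G$ is $P_t$-free, Theorem 6 therefore yields
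$$\chi(G[Z])\le t^a.\tag{1}$$

**Lemma 10.** *There is an integer $a=a(t,n)$ such that every $(P_t,K_n-e)$-free graph $G$ has an $a$-skeleton.*

*Proof.* Set
$$b=td^2,\qquad t'=N(t,2b+3),\qquad g=2(b+t'),\qquad a=2b+t'd+gb.$$
Take the partition given by Lemma 9, and call a part $A$ *large* if $|A|>b$. For a large part $A$, the clique $\widehat A$ is defined and has at most $b$ vertices outside some part. That part must be $A$, so $|\widehat A\setminus A|\le b$.

Let $G'$ be obtained from the subgraph induced by the union of the large parts by deleting, for every large part $A$, all edges between $A$ and $\widehat A\setminus A$. Each large part $A$ is a clique of $G'$. By Lemma 5, every vertex of $G'$ outside $A$ has at most $d$ neighbors in $A$ in the graph $G'$.

We claim that $G'$ is $P_{t'}$-free. Suppose that $Y$ induces $P_{t'}$ in $G'$. Orient $G[Y]$ by directing the path from one end to the other, and directing each deleted edge from $A$ to $\widehat A\setminus A$, for a part $A$ that caused its deletion. Every outdegree is at most $b+1$. Since $(2b+3)^2>2(2b+3)(b+1)$, the graph $G[Y]$ has no subgraph $K_{2b+3,2b+3}$. This contradicts Theorem 7 and proves the claim.

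Apply Lemma 8 to $G'$, with $t'$ in place of $t$. For a large part $A$, the nodes whose bags meet $A$ are all ancestors of one of them, which we denote by $x(A)$. Put
$$A^*=\begin{cases}A\cap B_{x(A)}&\text{if }p_{x(A)}\in A,\\ \emptyset&\text{otherwise.}\end{cases}$$
By (F2), $p_y\notin A$ for every proper ancestor $y$ of $x(A)$. Whenever $p_y\notin A$, we have $|A\cap B_y|\le d$. Hence $|A\setminus A^*|\le t'd$. Also, distinct parts $A$ with $A^*\ne\emptyset$ have distinct nodes $x(A)$, because such a part contains $p_{x(A)}$.

Define a digraph on the large parts, with an arc from $A$ to $A'\neq A$ in each of the following two cases:

- $A'$ meets $\widehat A$;
- $A^*$ and $(A')^*$ are nonempty, and $x(A')$ is an ancestor of $x(A)$.

If an edge of $G$ joins $A^*$ to $(A')^*$, then an arc joins $A$ and $A'$ in some direction. The first case covers deleted edges, and by (F1) the second covers edges of $G'$. Every outdegree is at most $b+t'$, so every nonempty subgraph of the underlying graph has a vertex of degree at most $g$. We can thus order the large parts as $A_1,\dots,A_m$ so that each has at most $g$ earlier neighbors. Let
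$$C_i=\widehat{A_i},\qquad Q_i=A_i^*\setminus\bigcup_{j<i}C_j.$$

Properties (S3) and (S4) follow at once. If $j<i$ and $C_j$ meets $A_i$, then $A_j$ is an earlier neighbor of $A_i$, and $|C_j\cap A_i|\le b$. Therefore $|C_i\setminus Q_i|\le b+t'd+gb$, which gives (S1). Finally, a maximal clique $C$ with more than $2b$ vertices has more than $b\ge d$ vertices in one part $A$. This part is large, and Lemma 5 applied to $C\cap A$ gives $C=\widehat A$. This proves (S2). ∎

Outside the remainder we can color one clique at a time using Hall's theorem. The same device is used for list packing in [3].

**Lemma 11.** *Let $G$ be a $(K_n-e)$-free graph with an $a$-skeleton whose remainder is $Z$. Then every $Y\subseteq V(G)\setminus Z$ satisfies $\chi(G[Y])\le\max\{3ad,\omega(G[Y])\}$.*

*Proof.* Take $\max\{3ad,\omega(G[Y])\}$ colors, and color the sets $Y_i=Y\cap Q_i$ in increasing order of $i$. At step $i$, let $\Gamma$ be the set of colors not yet used on $C_i$. Since $Y\cap C_i$ is a clique, $|\Gamma|\ge|Y_i|$. By (S1), also $|\Gamma|\ge3ad-a\ge2ad$. Say that a color in $\Gamma$ is *blocked* at $v\in Y_i$ if it appears on a neighbor of $v$.

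By (S3), (S4) and Lemma 5, at most $ad$ colors are blocked at any one vertex. Conversely, a color in $\Gamma$ appears at most once on each $Q_j$ and does not appear on $C_i$. By (S3) and Lemma 5, it is blocked at no more than $ad$ vertices.

Let $Y'\subseteq Y_i$ be nonempty. If $|Y'|\le ad$, then any vertex of $Y'$ has at least $|\Gamma|-ad\ge|Y'|$ unblocked colors. If $|Y'|>ad$, then each of the $|\Gamma|\ge|Y'|$ colors is unblocked at some vertex of $Y'$. By Hall's theorem, the vertices of $Y_i$ can be given distinct unblocked colors. ∎

**Theorem 3.** *For all $t\ge3$ and $n\ge4$ there is a constant $c$ such that every $(P_t,K_n-e)$-free graph $G$ satisfies $\chi(G)\le\omega(G)+c$.*

*Proof.* Take the skeleton given by Lemma 10, and color $Z$ and $V(G)\setminus Z$ with disjoint sets of colors. By (1) and Lemma 11, $c=t^a+3ad$ suffices. ∎

## 4 A characterization of near optimal colorable classes

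To remove the additive constant, we must reuse the colors of $Z$ on every large clique. We show that only the graphs $W_k$ can prevent this.

### 4.1 The obstructions

The graph $W_k$ is modeled on the tree hypergraph of Pach, Tardos and Tóth [17], whose edges are the sets of siblings and the root-to-leaf paths.

**Lemma 12.** *The graph $W_k$ is $(P_9,\text{diamond})$-free and satisfies $\chi(W_k)>\omega(W_k)=k$.*

*Proof.* The words split into pairwise anticomplete cliques of size $k$, which we call *sibling cliques*. The tips form a stable set, and each tip has a stable neighborhood. Hence every triangle lies in a sibling clique. It follows that $W_k$ is diamond-free and $\omega(W_k)=k$.

Suppose that $W_k$ has a proper coloring with colors $1,\dots,k$. Every sibling clique contains all colors. Choosing one letter at a time, we obtain a word $\sigma$ of length $k$ whose prefix of length $i$ has color $i$ for each $i$. No color is left for $\ell_\sigma$, a contradiction.

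Let $P$ be an induced path. Deleting the tips from $P$ leaves subpaths that each lie in a sibling clique, and so have at most two vertices. If $P$ has at most two tips, it therefore has at most $2+3\cdot2=8$ vertices.

Otherwise, let $\ell,\ell',\ell''$ be three successive tips on $P$. Let $\sigma$ and $\sigma'$ be the neighbors of $\ell'$ on $P$ in the directions of $\ell$ and $\ell''$, respectively. They are prefixes of the same word, so by symmetry we may assume that $\sigma$ is a proper prefix of $\sigma'$. Then $\sigma$ is also a prefix of every sibling of $\sigma'$. Since $\ell''$ is adjacent to $\sigma'$ or to a sibling of $\sigma'$, it is adjacent to $\sigma$. This is a chord of $P$, a contradiction. ∎

### 4.2 Edges between a stable set and a family of cliques

Throughout this subsection, $G$ is a $(K_n-e)$-free graph, $U$ is a stable set in $G$, and $\mathcal Q$ is a family of pairwise anticomplete cliques in $G-U$. An edge $uv$ with $u\in U$ and $v\in Q\in\mathcal Q$ is *light* if $u$ is not complete to $Q$. We say that this edge is *at* $u$, at $v$, and at $Q$. By Lemma 5, at most $d$ light edges join a given $u$ to a given $Q$.

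A *$D$-cover* is a set $X\subseteq\bigcup\mathcal Q$ such that:

- every $Q\in\mathcal Q$ has at most $D$ vertices in $X$;
- for every $u\in U$, at most $D$ light edges at $u$ have no end in $X$.

Our aim is to find a $D$-cover with $D$ bounded. If there is none, linear programming duality provides weights that are well spread on both sides. Given weights $w$ on the light edges, we write $w(u)$, $w(v)$ and $w(Q)$ for the total weight at $u$, $v$ and $Q$.

**Lemma 13.** *Let $M$ be a positive integer. If there is no $2M$-cover, then there is a probability distribution $w$ on the light edges such that*
$$w(v)\le\frac{w(Q)}M\quad\text{for all }v\in Q\in\mathcal Q,\qquad w(uv)\le\frac{w(u)}M\quad\text{for all light edges }uv\text{ with }u\in U.\tag{2}$$

*Proof.* Let $E$ be the set of light edges. Consider the following linear program in nonnegative variables $\theta,\xi_v,\eta_{uv}$: minimize $\theta$ subject to
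$$\xi_v+\eta_{uv}\ge1\ \ (uv\in E),\qquad \sum_{v\in Q}\xi_v\le\theta\ \ (Q\in\mathcal Q),\qquad \sum_{v:\,uv\in E}\eta_{uv}\le\theta\ \ (u\in U).$$
A solution with $\theta\le M$ would give the $2M$-cover $\{v:\xi_v\ge1/2\}$. So the optimum exceeds $M$. By duality, there are nonnegative weights $w$ on $E$ and nonnegative numbers $\lambda_\alpha$, for $\alpha\in U\cup\mathcal Q$, such that
$$w(v)\le\lambda_Q\ \ (v\in Q\in\mathcal Q),\qquad w(uv)\le\lambda_u\ \ (uv\in E),\qquad w(E)>M\sum_\alpha\lambda_\alpha.$$

As long as some $\alpha\in U\cup\mathcal Q$ has $w(\alpha)<M\lambda_\alpha$, set $\lambda_\alpha$ and the weights of all edges at $\alpha$ to zero. This preserves the three displayed conditions and decreases the number of positive $\lambda_\alpha$. When the process stops, $w(E)>0$ and $\lambda_\alpha\le w(\alpha)/M$ for all $\alpha$. Dividing $w$ by $w(E)$ gives (2). ∎

Suppose now that $w$ is a distribution satisfying (2), with $M>d$. We use it to choose representatives of cliques at random.

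Let $T$ be a finite tree whose two color classes are called *$U$-nodes* and *$\mathcal Q$-nodes*. A *labeling* of $T$ assigns:

- a vertex $\varphi(y)\in U$ to each $U$-node $y$;
- a clique $\varphi(x)\in\mathcal Q$ to each $\mathcal Q$-node $x$;
- to each edge $f=xy$, where $x$ is the $\mathcal Q$-end, a vertex $v_f\in\varphi(x)$ such that $\varphi(y)v_f$ is light.

The *random labeling* is generated as follows. Start at any node, and give it a label $\alpha$ of the appropriate kind with probability $w(\alpha)$. Then move outwards. To cross an edge $f$ from a node labeled $\alpha$, draw a light edge at $\alpha$ with probability proportional to its weight, using fresh randomness. The drawn edge determines $v_f$ and the label of the other end of $f$.

A labeling that uses only edges of positive weight occurs with probability
$$\prod_{f=xy\in E(T)}w\big(\varphi(y)v_f\big)\ \Big/\prod_{z\in V(T)}w\big(\varphi(z)\big)^{\deg z-1},$$
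and no other labeling occurs. So the distribution does not depend on the starting node or on the order in which edges are crossed. This has two consequences. First, the restriction to a subtree is the random labeling of that subtree. Second, if $z$ is an end of $f$, we may expose the whole component of $T-f$ containing $z$ before crossing $f$ from $z$. Such tree-indexed walks, like the convexity argument in Lemma 15 below, are familiar from work on Sidorenko's conjecture (see, e.g., [7]).

A labeling is *generic* if:

- **(G1)** distinct $\mathcal Q$-nodes have distinct labels;
- **(G2)** whenever $f$ is an edge with $\mathcal Q$-end $x$, and $y$ is a $U$-node in the component of $T-f$ containing $x$, the vertices $v_f$ and $\varphi(y)$ are non-adjacent.

The next lemma is the random counterpart of the greedy selection in [5].

**Lemma 14.** *The random labeling of $T$ is generic with probability at least $1-3|V(T)|^2d/M$. In a generic labeling, the vertices $\varphi(y)$ and $v_f$ are all distinct, and for $f\ne f'$ the vertices $v_f$ and $v_{f'}$ are adjacent if and only if $f$ and $f'$ have the same $\mathcal Q$-end.*

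*Proof.* Let $\varepsilon=d/M$. Recall that at most $d$ light edges join a given vertex of $U$ to a given clique. By (2), each of the following events therefore has probability at most $\varepsilon$:

- (a) an edge drawn at $Q$ has its end in $Q$ in a prescribed set of at most $d$ vertices;
- (b) an edge drawn at $Q$ has a prescribed end in $U$;
- (c) an edge drawn at $u\in U$ has its other end in a prescribed clique of $\mathcal Q$.

Let $x\ne x'$ be $\mathcal Q$-nodes. Start the labeling at $x$, and apply (c) to the last edge of the path from $x$ to $x'$. This shows that $\varphi(x)=\varphi(x')$ with probability at most $\varepsilon$.

Let $f,x,y$ be as in (G2). The clique $\varphi(x)$ has positive weight, so by (2) it has at least $M>d$ vertices. By Lemma 5, at most one vertex of the stable set $U$ is complete to it. Start at $x$, and apply (b) to the last edge of the path from $x$ to $y$. This shows that $\varphi(y)$ is complete to $\varphi(x)$ with probability at most $\varepsilon$. Now expose the component of $T-f$ containing $x$ and $y$. If $\varphi(y)$ is not complete to $\varphi(x)$, it has at most $d$ neighbors there, and by (a) the vertex $v_f$ is one of them with probability at most $\varepsilon$. Thus (G2) fails for the pair $(f,y)$ with probability at most $2\varepsilon$. A union bound proves the first assertion.

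Consider a generic labeling. If $y\ne y'$ are $U$-nodes and $f$ is the last edge of the path from $y$ to $y'$, then $v_f$ is adjacent to $\varphi(y')$ and not to $\varphi(y)$. Hence $\varphi(y)\ne\varphi(y')$. If $f\ne f'$ have the same $\mathcal Q$-end, then the label of the $U$-end of $f'$ is adjacent to $v_{f'}$ and not to $v_f$. Hence $v_f$ and $v_{f'}$ are distinct vertices of one clique. If their $\mathcal Q$-ends differ, then by (G1) the two vertices lie in anticomplete cliques. Finally, no $v_f$ belongs to $U$. ∎

Genericity will supply all the non-edges of $W_k$. The edges at the tips will be forced by the absence of long induced paths.

**Lemma 15.** *There is an integer $D=D(t,n,k)$ such that, if $G$ is also $(P_t,W_k)$-free, then there is a $D$-cover.*

*Proof.* Let $N=N(t,2k)$, $\delta=1/(4N^{k+1})$ and $\tau=2Nk^k$. Choose an integer $M>d$ with
$$3\tau^2d/M<\delta^{k^k},\tag{3}$$
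and set $D=2M$. Suppose that there is no $D$-cover, and take $w$ from Lemma 13.

*Step 1: a path.* Consider the random labeling of the path $y_0,x_1,y_1,\dots,x_N,y_N$, in which the $x_i$ are the $\mathcal Q$-nodes. Write
$$u_j=\varphi(y_j),\qquad v_i^-=v_{y_{i-1}x_i},\qquad v_i^+=v_{x_iy_i}.$$
The path has $2N+1\le\tau$ nodes. By Lemma 14 and (3), the labeling is generic with probability at least $1/2$.

If it is generic, then $u_0,v_1^-,v_1^+,u_1,\dots,v_N^+,u_N$ is a path in $G$. By Theorem 7, the subgraph of $G$ induced by its vertices contains $K_{2k,2k}$. The vertices $v_i^\pm$ induce a matching, so this $K_{2k,2k}$ contains some $u_j$. Thus $u_j$ has at least $2k$ neighbors among the vertices of the path. By (G2) and the stability of $U$, each of these is either $v_i^+$ with $i\le j$ or $v_i^-$ with $i>j$. At least $k$ of them are of the same kind.

Reversing the path preserves the distribution and exchanges the two kinds. So with probability at least $1/4$, some $u_j$ has $k$ neighbors of the first kind. There are at most $N^{k+1}$ choices for the indices involved. We can therefore fix $1\le i_1<\dots<i_k\le j\le N$ such that
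$$\Pr\big[u_j\text{ is adjacent to all of }v_{i_1}^+,\dots,v_{i_k}^+\big]\ge\delta.\tag{4}$$

*Step 2: a tree.* Let $T$ be the rooted tree whose root-to-leaf paths are copies of the subpath from $x_{i_1}$ to $y_j$, in which each copy of $x_{i_1},\dots,x_{i_k}$ has $k$ children and every other non-leaf node has one child. It has $k^k$ leaves and at most $\tau$ nodes.

For $h\in[k]$, say that the copies of $x_{i_h}$ have *level* $h$, and call the edges from these nodes to their children *branch edges*. The leaves have level $k+1$. In the random labeling of $T$, call a leaf $y$ *good* if $\varphi(y)$ is adjacent to $v_f$ for each of the $k$ branch edges $f$ between the root and $y$. By (4), each leaf is good with probability at least $\delta$. We claim that
$$\Pr[\text{all leaves are good}]\ge\delta^{k^k}.\tag{5}$$

Let $z$ be a node of level $h$, and condition on a labeling $\psi$ of the path from the root to $z$. Let $\pi_h(\psi)$ be the conditional probability that a given leaf descending from $z$ is good, and $\Pi_h(\psi)$ the conditional probability that all such leaves are good. By symmetry, these numbers do not depend on the choice of $z$ or of the leaf. We show by downward induction on $h$ that
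$$\Pi_h(\psi)\ge\pi_h(\psi)^{k^{k+1-h}}.$$
For $h=k+1$ the two sides are equal. Let $h\le k$, and let $\psi'$ be the random extension of $\psi$ down to a fixed descendant of $z$ of level $h+1$. Given $\psi$, the $k$ branches below $z$ are independent and identically distributed. The induction hypothesis and Jensen's inequality give
$$\Pi_h(\psi)=\big(\mathbb E\,[\Pi_{h+1}(\psi')]\big)^k\ge\Big(\mathbb E\big[\pi_{h+1}(\psi')^{k^{k-h}}\big]\Big)^k\ge\big(\mathbb E\,[\pi_{h+1}(\psi')]\big)^{k^{k+1-h}}=\pi_h(\psi)^{k^{k+1-h}}.$$
Taking $h=1$, averaging over the label of the root, and applying Jensen's inequality once more proves (5).

*Step 3: an induced $W_k$.* By (3), (5) and Lemma 14, there is a generic labeling of $T$ in which all leaves are good. At every node of level at most $k$, number the edges to its children from $1$ to $k$. Reading these numbers from the root identifies the branch edges with the nonempty words of length at most $k$, and the leaves with the words of length $k$.

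Consider the vertices $v_f$ for the branch edges $f$, and $\varphi(y)$ for the leaves $y$. By Lemma 14 they are distinct, and $v_f$ is adjacent to $v_{f'}$ exactly when the words of $f$ and $f'$ are siblings. The vertices $\varphi(y)$ lie in the stable set $U$. If the word of $f$ is a prefix of the word of $y$, then $v_f$ is adjacent to $\varphi(y)$, because $y$ is good. Otherwise $y$ lies in the component of $T-f$ containing the upper end of $f$. That end is the $\mathcal Q$-end, so $v_f$ and $\varphi(y)$ are non-adjacent by (G2). These vertices induce $W_k$, a contradiction. ∎

### 4.3 Completing the color classes

We now extend a coloring of the remainder to stable sets that meet all large maximal cliques. The representatives of the cliques are chosen greedily, as in [5].

**Lemma 16.** *Let $a=a(t,n)$. There are integers $h$ and $L$, depending only on $t,n,k$, with the following property. If $G$ is $(P_t,K_n-e,W_k)$-free and $Z$ is the remainder of an $a$-skeleton of $G$, then $G$ has $h$ pairwise disjoint stable sets that together cover $Z$, each of which meets every maximal clique of size at least $L$.*

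*Proof.* Let $D$ be as in Lemma 15, and set
$$r=t^a,\qquad \Gamma=[r]\times[(a+1)D+1],\qquad h=|\Gamma|,\qquad L=a+rD+ad+h.$$
Let $I=\{i:|C_i|\ge L\}$. By (S2), every maximal clique of size at least $L$ is $C_i$ for some $i\in I$.

By (1), $Z$ can be partitioned into stable sets $U_1,\dots,U_r$. By (S3) and greedy coloring, the cliques $Q_i$ with $i\in I$ can be divided into $a+1$ families of pairwise anticomplete cliques. Apply Lemma 15 to each stable set and each family, and let $X$ be the union of the resulting $D$-covers. For $i\in I$ we have $|Q_i\cap X|\le rD$, and so
$$|Q_i\setminus X|\ge ad+h.$$
In particular $|Q_i|>d$. By Lemma 5, a vertex $z\in Z\setminus C_i$ is not complete to $Q_i$, so all its edges to $Q_i$ are light. Consequently,
$$\text{each }z\in Z\text{ has at most }(a+1)D\text{ neighbors in }\bigcup_{i\in I:\ z\notin C_i}(Q_i\setminus X).\tag{6}$$

For each $i\in I$ in increasing order, choose distinct vertices $v_{i,\gamma}\in Q_i\setminus X$, one for each $\gamma\in\Gamma$, such that
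$$v_{i,\gamma}\text{ is non-adjacent to }v_{j,\gamma}\text{ whenever }j\in I,\ j<i\text{ and }v_{j,\gamma}\notin C_i.\tag{7}$$
By (S3) and Lemma 5, condition (7) rules out at most $ad$ candidates for $v_{i,\gamma}$. Distinctness rules out at most $h-1$ more, so the choice is always possible.

Let $z\in U_\rho$. There are $(a+1)D+1$ elements of $\Gamma$ with first coordinate $\rho$. By (6), one of them, say $\gamma$, satisfies
$$z\text{ is non-adjacent to }v_{i,\gamma}\text{ whenever }i\in I\text{ and }z\notin C_i.\tag{8}$$
Assign $z$ to one such $\gamma$. The set $Z_\gamma$ of vertices assigned to $\gamma$ is contained in a single $U_\rho$, and so is stable.

For each $\gamma$, build a set $S_\gamma$ as follows. Start with $Z_\gamma$, go through $i\in I$ in increasing order, and add $v_{i,\gamma}$ if the current set is disjoint from $C_i$. When $v_{i,\gamma}$ is added, all current members lie outside $C_i$, so by (7) and (8) the set remains stable. The sets $S_\gamma$ are pairwise disjoint and cover $Z$, and each meets $C_i$ for every $i\in I$. ∎

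We can now prove the characterization.

**Theorem 2.** *Let $t\ge3$ and $n\ge4$. A hereditary class $\mathcal G$ of $(P_t,K_n-e)$-free graphs is near optimal colorable if and only if $W_k\notin\mathcal G$ for some $k\ge2$.*

*Proof.* If $\mathcal G$ contains every $W_k$, then it is not near optimal colorable, by Lemma 12.

Suppose that $W_k\notin\mathcal G$. Since $\mathcal G$ is hereditary, all its members are $W_k$-free. With $a,h,L$ as in Lemma 16, let
$$c=h+\max\{L,3ad\}.$$
Let $G\in\mathcal G$ and $q=\max\{c,\omega(G)\}$. Take an $a$-skeleton of $G$ from Lemma 10, and delete the $h$ stable sets given by Lemma 16. The set $Y$ of surviving vertices is disjoint from the remainder.

A maximal clique of $G$ of size at least $L$ has lost $h$ vertices, so it has at most $\omega(G)-h\le q-h$ vertices in $Y$. Every other maximal clique has fewer than $L\le q-h$ vertices. Hence $\omega(G[Y])\le q-h$. Since also $3ad\le q-h$, Lemma 11 gives $\chi(G[Y])\le q-h$. Therefore $\chi(G)\le q$. ∎

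## 5 Consequences

### 5.1 The problem of Ju and Huang

**Theorem 1.** *Let $H$ be a graph and let $n\ge4$. The class of $(H,K_n-e)$-free graphs is near optimal colorable if and only if every component of $H$ is a path on at most eight vertices.*

*Proof.* Suppose that every component of $H$ is a path on at most eight vertices. Then $H$ is an induced subgraph of $kP_8$ for some $k\ge3$, and hence of $P_{9k}$. For each $i\in[k]$, the vertices
$$i12,\quad i11,\quad \ell_{i11\cdots},\quad i1,\quad i2,\quad \ell_{i21\cdots},\quad i21,\quad i22$$
form an induced $P_8$ in $W_k$, where the dots denote padding with $1$s up to length $k$. All words involved have length at least two and first letter $i$, so these $k$ paths are pairwise anticomplete. Thus $W_k$ contains $H$ as an induced subgraph. The class of $(H,K_n-e)$-free graphs therefore consists of $P_{9k}$-free graphs and omits $W_k$. By Theorem 2, it is near optimal colorable.

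Conversely, suppose that some component of $H$ is not a path on at most eight vertices. Then $H$ contains a cycle, an induced $K_{1,3}$, or an induced $P_9$. Diamond-free graphs are $(K_n-e)$-free, so it suffices to find $(H,\text{diamond})$-free graphs with $\chi>\omega$ and $\chi$ arbitrarily large.

If $H$ contains a cycle, take graphs of girth greater than $|V(H)|$ and arbitrarily large chromatic number. These exist by a theorem of Erdős [9].

If $H$ contains an induced $K_{1,3}$, let $J$ be obtained from a $5$-cycle by replacing each vertex with a stable set of odd size $m$, and each edge with a complete bipartite graph. Then $J$ is triangle-free and $2m$-regular. Its line graph is therefore $(K_{1,3},\text{diamond})$-free and has clique number $2m$. Since $J$ has odd order, it has no perfect matching, and hence no proper edge coloring with $2m$ colors. So its line graph has chromatic number greater than $2m$.

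If $H$ contains an induced $P_9$, take the graphs $W_k$ and apply Lemma 12. ∎

Theorem 2 also determines when a third forbidden graph restores near optimal colorability for longer paths.

**Corollary 17.** *Let $t\ge9$, $n\ge4$, and let $F$ be a graph. The class of $(P_t,K_n-e,F)$-free graphs is near optimal colorable if and only if $F$ is an induced subgraph of some $W_k$. In particular, this holds when $F$ is a cycle of length four or five.*

*Proof.* By Lemma 12, $W_k$ belongs to the class exactly when it is $F$-free, so Theorem 2 gives the equivalence. The vertices $1,\ell_{111},11,\ell_{112}$ induce a $4$-cycle in $W_3$, and the vertices $1,\ell_{11},11,12,\ell_{12}$ induce a $5$-cycle in $W_2$. ∎

### 5.2 Computing the chromatic number

Ju and Huang [13] observed that near optimal colorability reduces the computation of $\chi$ to finitely many tests of $q$-colorability. For all fixed $q$ and $s$, such a test can be done in polynomial time for $sP_3$-free graphs, by a theorem of Chudnovsky, Hajebi and Spirkl [6]. The same holds for $(P_5+sP_1)$-free graphs, by a theorem of Couturier, Golovach, Kratsch and Paulusma [8].

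**Theorem 4.** *For all fixed $s\ge1$ and $n\ge4$, the chromatic number can be computed in polynomial time for $(sP_3,K_n-e)$-free graphs and for $(P_5+sP_1,K_n-e)$-free graphs.*

*Proof.* By Theorem 1, there is a constant $c$ such that $\chi(G)\le\max\{c,\omega(G)\}$ for every input graph $G$. By Lemma 5, each maximal clique either has at most $d$ vertices or consists of a clique of size $d+1$ and all vertices complete to it. So $\omega(G)$ can be computed in polynomial time. If $\omega(G)\ge c$, then $\chi(G)=\omega(G)$. Otherwise $\chi(G)\le c$, and we test $q$-colorability for $q=1,\dots,c$ using [6] or [8]. ∎

## 6 Conclusion

We determined all graphs $H$ and integers $n\ge4$ for which the $(H,K_n-e)$-free graphs are near optimal colorable. Together with [13], this completes the classification for two forbidden induced subgraphs, apart from the cases that amount to the Gyárfás–Sumner conjecture.

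Our constants are very large, and we do not address the further question in [2] of finding the smallest ones. The class of $(P_8,\text{diamond})$-free graphs is a natural next case for that question. It would also be interesting to know how the constant in Theorem 3 grows with $t$, and which obstructions must be added to the graphs $W_k$ when no induced path is excluded.
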